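\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]

\newcommand{\Ric}{{\rm Ric}}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\ess}{\sigma_{\rm ess}}
\newcommand{\disc}{\sigma_{\rm disc}}

\title{Radial Ricci curvature, volume, and the infiniteness of the
discrete spectrum of the Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Kumura states that a sharp lower bound for the radial Ricci
curvature forces infinitely many eigenvalues of the Laplacian below the
essential spectrum. We give a short proof for manifolds of infinite volume.
For finite volume, we show that the statement is true in dimension two, false
in every higher dimension, and true again if the bound is imposed in all
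directions.
\end{abstract}

\section{Introduction}

Let $(M,g)$ be a connected, complete, noncompact Riemannian manifold of
dimension $n\ge2$, and let $\Delta$ be its Laplacian, viewed as a self-adjoint
operator on $L^2(M)$. When the essential spectrum of $-\Delta$ begins at a
positive number, one may ask how many eigenvalues lie below it. On the
half-line, questions of this kind are decided by the constant $\frac14$ in
Hardy's inequality. This goes back to Kneser \cite{Kn}; see Kirsch--Simon
\cite{K-S} for Schr\"odinger operators and Akutagawa--Kumura \cite{A-K} for
manifolds. Kumura \cite{Ku} turned this threshold into a curvature condition.

Let $W\subset M$ be a nonempty, relatively compact open set with smooth
boundary. Put $r=\dist(W,\cdot)$, and let ${\rm Cut}(\partial W)$ be the cut
locus of $\partial W$ in $M\setminus W$. Given $\kappa>0$, $R_0>0$ and
$\beta>1/(n-1)^2$, consider the hypotheses
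\begin{gather}
 \min\ess(-\Delta)=\frac{(n-1)^2\kappa}{4},\label{H1}\\
 \Ric(\nabla r,\nabla r)\ge(n-1)\Bigl(-\kappa+\frac{\beta}{r^2}\Bigr)
 \quad\text{on }\{r\ge R_0\}\setminus{\rm Cut}(\partial W),\label{H2}
\end{gather}
and the conclusion
\begin{equation}\label{C}
 \disc(-\Delta)\cap\Bigl[0,\frac{(n-1)^2\kappa}{4}\Bigr)
 \ \text{ is infinite.}
\end{equation}
The main theorem of \cite{Ku}, Theorem 1.1 there, asserts that \eqref{H1} and
\eqref{H2} imply \eqref{C}.\footnote{Statements and numbering refer to the
arXiv version of \cite{Ku}. We have not compared it with the journal text.}
Our aim is a simpler proof. However, \emph{the assertion cannot be proved
exactly as stated, because it has counterexamples of finite volume}. We prove
it for all manifolds of infinite volume and for all surfaces, and we disprove
it in the remaining case.

\begin{thm}\label{T1}
If $\Vol(M)=\infty$, then \eqref{H1} and \eqref{H2} imply \eqref{C}.
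\end{thm}

Nothing is assumed here about the cut locus or the number of ends. In finite
volume we have the following.

\begin{thm}\label{T2}
Suppose that $\Vol(M)<\infty$ and that
\begin{equation}\label{H3}
 \Ric\ge(n-1)\Bigl(-\kappa+\frac{\beta}{r^2}\Bigr)g\quad\text{on }\{r>R_0\}.
\end{equation}
Then \eqref{H1} implies \eqref{C}.
\end{thm}

For $n=2$ the Ricci tensor is a multiple of $g$, so \eqref{H2} implies
\eqref{H3} by continuity, the cut locus having measure zero. Hence Kumura's
assertion holds as stated for surfaces. It fails in every other dimension:

\begin{prop}\label{P}
For each $n\ge3$ there are a complete metric of finite volume on ${\bf R}^n$
and a point $p_0$ with the following properties, where $d=\dist(p_0,\cdot)$.
\begin{enumerate}[{\rm(a)}]
\item $\Ric(\nabla d,\nabla d)\ge-\frac34(n-1)$ outside the union of a compact
set and the cut locus of $p_0$.
\item $\min\ess(-\Delta)=(n-1)^2/4$, and only finitely many eigenvalues lie
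below this number.
\end{enumerate}
\end{prop}

If $W$ is a small ball about $p_0$, this metric satisfies \eqref{H1} and
\eqref{H2} with $\kappa=1$, any $\beta$, and $R_0$ large, but it violates
\eqref{C}.

The argument in \cite{Ku} builds a model manifold, expands the solution of a
Riccati equation, estimates a Dirichlet eigenvalue of the model, proves that
the eigenfunction is monotone, and transplants it to $M$. Our proof of
Theorem~\ref{T1}, which occupies Sections 2 and 3.1, needs none of these steps.
A linear differential inequality shows that
$e^{-(n-1)\sqrt\kappa\,t}\,{\rm Area}\{r=t\}$ decreases to a limit. We then
write down one test function if the limit is zero, and another if it is
positive.

Several ingredients are borrowed. Reducing to one variable through the area of
spheres is standard; see do Carmo--Zhou \cite{C-Z} and
Bianchini--Mari--Rigoli \cite{BMR}. The use of Hardy's threshold, and of
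disjointly supported test functions, follows \cite{K-S,A-K,Ku}. Our treatment
of a zero or infinite limit is an elementary version of the volume estimates of
Brooks \cite{B} and Li--Wang \cite[Theorem 1.4]{L-W}. Volume monotonicity along
a Busemann function, which we use for Theorem~\ref{T2}, appears in Sormani
\cite{So}. We know of no other proof of Kumura's theorem, and of no earlier
counterexample.

\section{Construction of test functions}

Rescaling the metric does not change $\beta$, so we take $\kappa=1$ from now
on. Put
\[
 a=\frac{n-1}{2},\qquad Q(F)=\int_M\bigl(|\nabla F|^2-a^2F^2\bigr)\,dv_g .
\]
Since $a^2\beta>\frac14$, we can fix $\gamma$ with
$\frac1{4a}<\gamma<a\beta$.

\begin{lem}\label{L}
Assume \eqref{H1}. Suppose that for every large $R$ there is a Lipschitz
function $F$, with compact support in $\{r\ge R\}$, such that $Q(F)<0$. Then
\eqref{C} holds.
\end{lem}

\begin{proof}
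Choose infinitely many such functions with disjoint supports. Then $Q$ is
negative definite on their span, so the spectral subspace of $-\Delta$ for
$[0,a^2)$ has infinite dimension. By \eqref{H1}, the spectrum in this interval
consists of eigenvalues of finite multiplicity.
\end{proof}

Choose $\mu>0$ with $\frac14+\mu^2<a\gamma$. Let
$\varphi(s)=\sqrt s\,\sin(\mu\log s)$ on $[1,e^{\pi/\mu}]$, and $\varphi=0$
elsewhere. On this interval $-\varphi''=(\frac14+\mu^2)\varphi/s^2$, and
therefore
\begin{equation}\label{hardy}
 \int\varphi'^2\,ds<a\gamma\int\frac{\varphi^2}{s^2}\,ds .
\end{equation}
We write $\varphi_T(t)=\varphi(t/T)$.

\begin{prop}\label{P1}
Let $R_1>0$, and let $w\ge0$ be a nonincreasing function on $[R_1,\infty)$ such
that
\begin{equation}\label{weak}
 \int\psi'w\,dt\ge\gamma\int\frac{\psi w}{t^2}\,dt
\end{equation}
for all Lipschitz $\psi\ge0$ with compact support in $(R_1,\infty)$. Put
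$v=e^{2at}w$, and assume that $\int_{R_1}^\infty v\,dt=\infty$. Then for every
$R>R_1$ there is a Lipschitz function $f$, with compact support in
$[R,\infty)$, such that
\[
 q(f):=\int(f'^2-a^2f^2)\,v\,dt<0 .
\]
\end{prop}

\begin{proof}
Let $\ell=\lim_{t\to\infty}w(t)$.

\emph{Case $\ell=0$.} For $R+1<T<S$, let $f$ be the continuous function that
vanishes outside $[R,S+1]$, is affine on $[R,R+1]$ and on $[S,S+1]$, and
satisfies
\[
 f=1\ \text{ on }[R+1,T],\qquad f=e^{-a(t-T)}\ \text{ on }[T,S].
\]
The integrand of $q(f)$ vanishes on $[T,S]$, so
\[
 q(f)\le\int_R^{R+1}v\,dt-a^2\int_{R+1}^Tv\,dt+e^{2a(T+1)}w(S).
\]
Since $v$ is not integrable, the first two terms have negative sum for some
$T$. For this $T$, the last term tends to $0$ as $S\to\infty$.

\emph{Case $\ell>0$.} Take $f=e^{-at}\varphi_T$ with $T\ge R$. By \eqref{weak}
with $\psi=\varphi_T^2$,
\[
 q(f)=\int\bigl(\varphi_T'^2-a(\varphi_T^2)'\bigr)w\,dt
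 \le\frac1T\int\Bigl(\varphi'(s)^2-a\gamma\frac{\varphi(s)^2}{s^2}\Bigr)
 w(Ts)\,ds .
\]
As $T\to\infty$, the last integral tends to
$\ell\int(\varphi'^2-a\gamma\varphi^2/s^2)\,ds$, which is negative by
\eqref{hardy}.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

\subsection{Infinite volume}

For $\xi\in\partial W$, let $\rho(\xi)\in(0,\infty]$ be the cut time of the
outward normal geodesic from $\xi$. In normal coordinates
$dv_g=\theta(t,\xi)\,dt\,dA(\xi)$, where we put $\theta=0$ for
$t\ge\rho(\xi)$. Define
\[
 v(t)=\int_{\partial W}\theta(t,\xi)\,dA(\xi),\qquad w(t)=e^{-2at}v(t).
\]
Then $Q(f\circ r)=q(f)$ for Lipschitz $f$ with compact support in $(0,\infty)$,
and $\int_0^\infty v\,dt=\Vol(M\setminus W)=\infty$.

Fix $\xi$. For $t<\rho(\xi)$ put $h=\Delta r-2a=\partial_t\log\theta-2a$. The
Riccati inequality
$\partial_t\Delta r+(\Delta r)^2/(n-1)\le-\Ric(\nabla r,\nabla r)$ reads
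\begin{equation}\label{ric}
 h'+2h+\frac{h^2}{2a}\le-\Ric(\nabla r,\nabla r)-2a .
\end{equation}
It shows that $\partial_t\Delta r$ is bounded above for $t\le R_0$, by
compactness. Hence $h(R_0)\le C$ whenever $\rho(\xi)>R_0$, with $C$ independent
of $\xi$. For $t\ge R_0$, we drop $h^2$ from \eqref{ric} and use \eqref{H2} to
get $h'+2h\le-2a\beta/t^2$. Integration gives
\[
 h(t)\le Ce^{-2(t-R_0)}-\frac{a\beta}{t^2}\bigl(1-e^{-2(t-R_0)}\bigr).
\]
As $\gamma<a\beta$, there is $R_1>R_0$, independent of $\xi$, such that
$h\le-\gamma/t^2$ for $R_1\le t<\rho(\xi)$.

Thus $\omega=e^{-2at}\theta(\cdot,\xi)$ satisfies
$\omega'\le-\gamma\omega/t^2$ on $[R_1,\rho(\xi))$ and vanishes afterwards. So
$\omega$ is nonincreasing on $[R_1,\infty)$. Integration by parts shows that
$\omega$ satisfies \eqref{weak}, because the boundary term at $\rho(\xi)$ is
nonnegative. Integrating over $\partial W$, we see that $w$ has the same two
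properties. Proposition~\ref{P1} and Lemma~\ref{L} now give Theorem~\ref{T1}.
\qed

\subsection{Finite volume}

We use the same dichotomy, with a Busemann function in place of $r$. Choose a
ray $\sigma_0$ with $r(\sigma_0(s))=s$, and put
\[
 b(x)=\lim_{s\to\infty}\bigl(s-\dist(x,\sigma_0(s))\bigr).
\]
The function $b$ is $1$-Lipschitz and unbounded above, and $b\le r$. From every
point $x$ issues an asymptotic ray $\sigma$, along which
$b(\sigma(s))=b(x)+s$. In particular, $|\nabla b|=1$ almost everywhere.

\begin{lem}\label{LB}
Under \eqref{H3}, there is $R_1>R_0$ such that $\Delta b\ge-2a+\gamma/r^2$ on
$\{b>R_1\}$ in the sense of distributions.
\end{lem}

\begin{proof}
Since $\gamma<a\beta$, we can choose $R_1>R_0$ with
\[
 2a\beta\int_0^\infty\frac{e^{-2s}}{(t+s)^2}\,ds>\frac{\gamma}{t^2}
 \qquad\text{for }t\ge R_1 .
\]
Let $b(x)>R_1$, and let $\sigma$ be an asymptotic ray from $x$. Then
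$R_1<r(\sigma(s))\le r(x)+s$. For $L>1$ put $d_L=\dist(\cdot,\sigma(L))$. The
function $b_L=b(x)+L-d_L$ is smooth near $x$, lies below $b$, and equals $b$ at
$x$.

Put $h(s)=(\Delta d_L)(\sigma(s))-2a$ for $0\le s<L$. Apply \eqref{ric} to
$d_L$, which increases as $s$ decreases. By \eqref{H3},
\[
 -h'+2h\le-\frac{2a\beta}{(r(x)+s)^2}.
\]
Since $\Ric\ge-(n-1)g$ along $\sigma$, Laplacian comparison gives
$h(L-1)\le2a(\coth1-1)\le a$. Hence, for large $L$,
\[
 h(0)\le ae^{-2(L-1)}-2a\beta\int_0^{L-1}\frac{e^{-2s}}{(r(x)+s)^2}\,ds
 \le-\frac{\gamma}{r(x)^2}.
\]
That is, $\Delta b_L(x)\ge-2a+\gamma/r(x)^2$.

We now use a standard fact. Let $\alpha$ be continuous on an open set. If a
continuous function is touched from below, at each point $x$ of this set, by a
smooth function whose Laplacian at $x$ is at least $\alpha(x)$, then its
distributional Laplacian is at least $\alpha$. For smooth $\alpha$, see
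\cite[Theorem 1]{I} and \cite[Appendix A]{MMU}. The general case follows by
approximating $\alpha$ from below.
\end{proof}

By Lemma~\ref{LB}, every Lipschitz $\zeta\ge0$ with compact support in
$\{b>R_1\}$ satisfies
\begin{equation}\label{wb}
 -\int_M\langle\nabla\zeta,\nabla b\rangle\,e^{2ab}\,dv_g
 \ge\gamma\int_M\frac{\zeta}{r^2}\,e^{2ab}\,dv_g .
\end{equation}
To compare $r$ with $b$, put $\eta_k=\max\{0,\,1-(r-b)/k\}$ for
$k=1,2,\dots$. Then $\eta_k\uparrow1$, and $r\le b+k$ on the support of
$\eta_k$. Also $\langle\nabla\eta_k,\nabla b\rangle\ge0$ almost everywhere,
because $\langle\nabla r,\nabla b\rangle\le1=|\nabla b|^2$. Define
\[
 w(t)=e^{2at}\,\mathcal H^{n-1}(\{b=t\}),\qquad
 w_k(t)=e^{2at}\int_{\{b=t\}}\eta_k\,d\mathcal H^{n-1}.
\]
By the coarea formula these functions are locally integrable, and
$w_k\uparrow w$.

Let $\psi\ge0$ be Lipschitz with compact support in $(R_1,\infty)$. For
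$j\ge k$, inequality \eqref{wb} with $\zeta=\psi(b)\eta_j$ gives
\begin{equation}\label{wk}
 -\int\psi'w_j\,dt\ge\gamma\int\frac{\psi\,w_k}{(t+k)^2}\,dt .
\end{equation}
Letting $j\to\infty$, we may also replace $w_j$ by $w$. So, after changes on
null sets, $w_k$ and $w$ are nondecreasing on $(R_1,\infty)$. Their limits at
infinity, $\ell_k$ and $\ell$, satisfy $\ell_k\uparrow\ell\in(0,\infty]$.

Fix $R>R_1$. If $f$ is bounded and Lipschitz and vanishes on $(-\infty,R]$,
then $f\circ b$ is supported in $\{r\ge R\}$, and
\[
 Q(f\circ b)=\int(f'^2-a^2f^2)\,e^{-2at}w\,dt .
\]
Since the volume is finite, multiplying $f\circ b$ by a distant cutoff function
of $r$ changes $Q$ arbitrarily little. By Lemma~\ref{L}, it is enough to find
$f$ with $Q(f\circ b)<0$.

\emph{Case $\ell=\infty$.} For $T>R+1$, let $f$ be affine on $[R,R+1]$ and
equal to $e^{a\min\{t,T\}}$ for $t\ge R+1$. With $C$ independent of $T$,
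\[
 Q(f\circ b)=C-a^2e^{2aT}\int_T^\infty e^{-2at}w\,dt\le C-\frac a2\,w(T),
\]
and this is negative for large $T$.

\emph{Case $\ell<\infty$.} Take $f=e^{at}\varphi_T$ with $T\ge R$. Then
$Q(f\circ b)=\int(\varphi_T'^2+a(\varphi_T^2)')\,w\,dt$. By \eqref{wk} for $w$,
with $\psi=\varphi_T^2$,
\[
 \limsup_{T\to\infty}\,T\,Q(f\circ b)
 \le\ell\int\varphi'^2\,ds-a\gamma\,\ell_k\int\frac{\varphi^2}{s^2}\,ds .
\]
By \eqref{hardy}, this is negative for large $k$. Theorem~\ref{T2} follows.
\qed

\section{Proof of Proposition \ref{P}}

The example is a cusp with a round cross-section. The curvature of the
cross-section raises the radial Ricci curvature everywhere except on the axis
through $p_0$. An exponentially small conformal change raises it on the axis
too.

Let $m=n-1=2a\ge2$. Let $g_S$ be the metric of the unit sphere
$S^m\subset{\bf R}^{m+1}$, let $z$ be the last coordinate function on $S^m$,
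and let $N$ be the point where $z=1$. Write ${\bf R}^n$ as the union of a ball
and the end $E=[0,\infty)\times S^m$. On $E$ put
\[
 g=e^{2u}g_0,\qquad g_0=dt^2+e^{-2t}g_S,\qquad u=\tfrac12e^{-2t}z,
\]
and extend $g$ smoothly over the ball in any way. This metric is complete and
has finite volume. Let $p_0=(t_0,N)$, where $t_0$ is a large number to be
chosen. The constants $C$ below do not depend on $t_0$.

\medskip\noindent\emph{Step 1: the Ricci tensor.}
In this step, $O(\cdot)$ is measured in the product metric $dt^2+g_S$, and the
subscript $0$ refers to $g_0$. The formulas for warped products and conformal
changes give
\begin{align*}
 \Ric_0&=-m\,g_0+(m-1)g_S,\\
 \Ric&=\Ric_0-(n-2)(\nabla_0^2u-du\otimes du)
 -\bigl(\Delta_0u+(n-2)|du|_0^2\bigr)g_0 .
\end{align*}
The Levi-Civita connections of $g_0$ and $dt^2+g_S$ differ by a bounded tensor.
Hence $\nabla_0^2u$ is $O(e^{-2t})$, and so are $du\otimes du$, $|du|_0^2$ and
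$g_0-dt^2$. Since $\Delta_Sz=-mz$,
\[
 \Delta_0u=u_{tt}-mu_t+e^{2t}\Delta_Su=-\tfrac m2z+O(e^{-2t}).
\]
Therefore
\begin{equation}\label{Ric}
 \Ric=-m\Bigl(1-\frac z2\Bigr)dt^2+(m-1)g_S+O(e^{-2t}).
\end{equation}

\medskip\noindent\emph{Step 2: long minimizing geodesics are almost vertical.}
Let $\sigma:[0,L]\to{\bf R}^n$ be a minimizing geodesic of unit speed from
$p_0$ to a point $y\in E$ with $t(y)\ge t_0+1$. A dot denotes the derivative
along $\sigma$. We claim that, if $t_0$ is large, every such $\sigma$ lies in
$E$ and satisfies
\begin{equation}\label{A}
 A:=2\dot t-e^{-2u}\ge\tfrac12\qquad\text{on }[0,L].
\end{equation}

Put $\tau=t+\frac14e^{-2t}$ on $E$, and $\tau=\frac14$ on the ball. This
function is $1$-Lipschitz, because
$|\nabla\tau|=e^{-u}(1-\frac12e^{-2t})\le1$ on $E$. In particular
$L\ge\frac34$. By moving first in $\{t=t_0\}$ and then along a $t$-line, we see
that $L\le t(y)-t_0+Ce^{-t_0}$. So the nondecreasing function
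\[
 D(s)=s-\tau(\sigma(s))+\tau(p_0)
\]
satisfies $0\le D\le Ce^{-t_0}$. For large $t_0$, this keeps $\sigma$ in
$\{t\ge t_0-1\}$.

The Hessian of $\tau$ on $E$ is bounded with respect to $g$, since
$\nabla_0^2t=dt^2-g_0$ and $|du|_0$ is bounded. Hence $|\ddot D|\le C$.
Taylor's formula on intervals of length $e^{-t_0/2}$ now gives
$|\dot D|\le Ce^{-t_0/2}$. As $\dot D=1-(1-\frac12e^{-2t})\dot t$, we obtain
\eqref{A} for large $t_0$. We fix such a $t_0$.

\medskip\noindent\emph{Step 3: the angular velocity.}
Orthogonal maps of $S^m$ that fix $N$ act on $E$ by isometries. Those that also
fix $\dot\sigma(0)$ fix $\sigma$ pointwise. Hence the projection of $\sigma$ to
$S^m$ runs along a great circle through $N$. Let $\vartheta(s)\in{\bf R}$ be
the angle along this circle, with $\vartheta(0)=0$ and $\dot\vartheta(0)\ge0$.
Then $z=\cos\vartheta$ along $\sigma$. We claim that
\begin{equation}\label{ang}
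 0\le\vartheta\le e^{2u}\dot\vartheta\qquad\text{on }[0,L].
\end{equation}
The geodesic equation for the metric $e^{2u}(dt^2+e^{-2t}d\vartheta^2)$ gives
\[
 \frac{d}{ds}\bigl(e^{2u-2t}\dot\vartheta\bigr)=\partial_\vartheta u
 =-\tfrac12e^{-2t}\sin\vartheta .
\]
If $\dot\vartheta(0)=0$, then $\vartheta\equiv0$. Otherwise put
$P=e^{2u}\dot\vartheta$, so that $\dot P=2\dot tP-\frac12\sin\vartheta$. As
long as $\vartheta\ge0$, \eqref{A} gives
\[
 \frac{d}{ds}(P-\vartheta)=AP-\tfrac12\sin\vartheta\ge A(P-\vartheta).
\]
Since $P(0)>0$, we have $P>\vartheta\ge0$ up to and including the first zero of
$\dot\vartheta$. So there is no such zero, and \eqref{ang} holds.

\medskip\noindent\emph{Step 4: proof of \/{\rm(a)}.}
We have $\dot t^2\le e^{-2u}$ and, by \eqref{ang},
\[
 1-\frac z2\le\frac12+\frac{\vartheta^2}{4}
 \le\frac12+\frac{e^{4u}}{4}\dot\vartheta^2 .
\]
Inserting these bounds in \eqref{Ric}, we find that at $y$
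\[
 \Ric(\dot\sigma,\dot\sigma)\ge-\frac m2+\Bigl(\frac{3m}{4}-1\Bigr)
 \dot\vartheta^2-Ce^{-2t}(1+\dot\vartheta^2).
\]
Since $m\ge2$, we have $\frac{3m}4-1\ge\frac12$. So the right side is at least
$-\frac34m$ once $t(y)$ is large. Off the cut locus $\nabla d(y)=\dot\sigma(L)$,
and (a) follows.

\medskip\noindent\emph{Step 5: proof of \/{\rm(b)}.}
The function $\Phi=e^{at}\sqrt t$ satisfies
\[
 \frac{\Delta\Phi}{\Phi}
 =e^{-2u}\,\frac{\Phi''-m\Phi'+(n-2)u_t\Phi'}{\Phi}
 =-a^2-\frac1{4t^2}+O(e^{-2t}).
\]
Fix $t_1>0$ such that $\Delta\Phi\le-a^2\Phi$ for $t\ge t_1$. For
$F\in C_0^\infty({\bf R}^n)$, integration by parts gives
\[
 0\le\int_{\{t\ge t_1\}}|\nabla F-F\nabla\log\Phi|^2
 \le\int_{\{t\ge t_1\}}\bigl(|\nabla F|^2-a^2F^2\bigr)
 +C\int_{\{t=t_1\}}F^2 .
\]
Let $K$ be the compact domain bounded by $\{t=t_1\}$. Then
\[
 Q(F)\ge\int_K\bigl(|\nabla F|^2-a^2F^2\bigr)-C\int_{\partial K}F^2 .
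\]
The right side is the form of a Robin problem on $K$, which has finitely many
negative eigenvalues. Their number bounds the dimension of any subspace on
which $Q$ is negative definite. Hence the spectrum of $-\Delta$ in $[0,a^2)$
consists of finitely many eigenvalues of finite multiplicity, and
$\min\ess(-\Delta)\ge a^2$.

Finally, $dv_g=e^{nu-2at}\,dt\,dv_{g_S}$ on $E$. So the Rayleigh quotients of
the functions $e^{at}\varphi_T(t)$ tend to $a^2$ as $T\to\infty$, while their
supports leave every compact set. Thus $\min\ess(-\Delta)\le a^2$, which proves
(b). \qed

\section{Applications and remarks}

\noindent\emph{Distance from a point.}
Theorems~\ref{T1} and \ref{T2} also hold when $r$ is the distance from a point.
Take for $W$ a small ball about the point, then decrease $\beta$ slightly and
increase $R_0$. Thus \cite[Theorem 1.2]{Ku} is true in infinite volume and in
dimension two. By Proposition~\ref{P}, it is false in general.

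\medskip\noindent\emph{Empty cut locus.}
If ${\rm Cut}(\partial W)$ is empty, then \eqref{H1} and \eqref{H2} imply
\eqref{C} whatever the volume. Indeed, Section 3.2 uses the curvature only in
the direction of the rays $\sigma$. It therefore applies with $b=r$ and with
the normal geodesics as rays.

\medskip\noindent\emph{Sharpness.}
The rotationally symmetric examples of \cite[Proposition 1.1]{Ku} have infinite
volume. They show that the constant $1/(n-1)^2$ in Theorem~\ref{T1} cannot be
lowered.

\medskip\noindent\emph{The gap in the original argument.}
Section 3 of \cite{Ku} ends with infinitely many linearly independent functions
$F_i$ satisfying $Q(F_i)<0$, each equal to a nonzero constant on $W$. The
min-max principle needs $Q$ to be negative definite on their span, and this
does not follow. On any manifold of finite volume, cutoffs of the constant
function $1$ form such a family.

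\medskip\noindent\emph{The bottom of the essential spectrum.}
Donnelly \cite{D} proved that $\Ric\ge-(n-1)\kappa g$ implies
$\min\ess(-\Delta)\le(n-1)^2\kappa/4$. Theorem 5.1 and Corollary 5.1 of
\cite{Ku} claim the same conclusion from an asymptotic bound in the radial
direction only. Proposition~\ref{P} contradicts both, with $\kappa=\frac34$.
This should be compared with the theorem of Charalambous--Lu \cite{C-L} on
asymptotically nonnegative radial Ricci curvature, which does carry an
additional hypothesis when the volume is finite.

\begin{thebibliography}{99}

\bibitem{A-K} K.~Akutagawa and H.~Kumura, \emph{The uncertainty principle lemma
under gravity and the discrete spectrum of Schr\"odinger operators},
arXiv:0812.4663.

\bibitem{BMR} B.~Bianchini, L.~Mari and M.~Rigoli, \emph{Spectral radius, index
estimates for Schr\"odinger operators and geometric applications}, J. Funct.
Anal. \textbf{256} (2009), 1769--1820.

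\bibitem{B} R.~Brooks, \emph{A relation between growth and the spectrum of the
Laplacian}, Math. Z. \textbf{178} (1981), 501--508.

\bibitem{C-Z} M.~P.~do Carmo and D.~Zhou, \emph{Eigenvalue estimate on complete
noncompact Riemannian manifolds and applications}, Trans. Amer. Math. Soc.
\textbf{351} (1999), 1391--1401.

\bibitem{C-L} N.~Charalambous and Z.~Lu, \emph{On the spectrum of the
Laplacian}, Math. Ann. \textbf{359} (2014), 211--238; arXiv:1211.3225.

\bibitem{D} H.~Donnelly, \emph{On the essential spectrum of a complete
Riemannian manifold}, Topology \textbf{20} (1981), 1--14.

\bibitem{I} H.~Ishii, \emph{On the equivalence of two notions of weak
solutions, viscosity solutions and distribution solutions}, Funkcial. Ekvac.
\textbf{38} (1995), 101--120.

\bibitem{K-S} W.~Kirsch and B.~Simon, \emph{Corrections to the classical
behavior of the number of bound states of Schr\"odinger operators}, Ann.
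Physics \textbf{183} (1988), 122--130.

\bibitem{Kn} A.~Kneser, \emph{Untersuchungen \"uber die reellen Nullstellen der
Integrale linearer Differentialgleichungen}, Math. Ann. \textbf{42} (1893),
409--435.

\bibitem{Ku} H.~Kumura, \emph{The lower bound of the Ricci curvature that
yields the infinite number of the discrete spectrum of the Laplacian},
arXiv:0902.1919. Journal version: Ann. Inst. Fourier \textbf{61} (2011),
1557--1572.

\bibitem{L-W} P.~Li and J.~Wang, \emph{Complete manifolds with positive
spectrum}, J. Differential Geom. \textbf{58} (2001), 501--534.

\bibitem{MMU} C.~Mantegazza, G.~Mascellani and G.~Uraltsev, \emph{On the
distributional Hessian of the distance function}, Pacific J. Math. \textbf{270}
(2014), 151--166; arXiv:1303.1421.

\bibitem{So} C.~Sormani, \emph{Busemann functions on manifolds with lower
bounds on Ricci curvature and minimal volume growth}, J. Differential Geom.
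\textbf{48} (1998), 557--585.

\end{thebibliography}

\end{document}
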